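# Explicit discs and thimbles for index one Fano hypersurfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of El Alami's formula for the superpotential of a partial SYZ fibration on a hypersurface of degree $n+1$ in $\mathbb P^{n+1}$. For each coefficient we choose a hypersurface on which all the relevant discs can be written down and are regular. We also give a direct proof of his mirror theorem for the toric limit, without using mirror symmetry for $\mathbb P^n$.

## 1. Results

Fix $n\ge1$. Put $N=n+1$, $\mathbf 1=(1,\dots,1)\in\mathbb Z^N$ and $f_0=x_0\cdots x_n$. For a form $f(x_0,\dots,x_n)$ of degree $N$, let
$$X_f=\{t^N=f(x)\}\subset\mathbb P^{n+1},$$
and let $\phi:X_f\to\mathbb P^n$ forget $t$. By Moser's theorem, all smooth hypersurfaces of degree $N$ with anticanonical Kähler forms are symplectomorphic.

The *potential* of a Lagrangian torus is $\sum m_\beta\,y^{\partial\beta}$. Here $m_\beta$ counts holomorphic discs through a point in a class $\beta$ of Maslov index 2, with signs from the translation-invariant spin structure. The *type* of $\beta$ is the vector $\alpha$ with $\alpha_k=\beta\cdot\{x_k=0\}$.

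**Theorem A.** *Let $K$ be a compact convex neighbourhood of the barycentre in the open moment simplex of $\mathbb P^n$. Suppose $X_f$ is smooth and $f$ is close enough to $f_0$. Then, for some anticanonical Kähler form, the preimages of the toric fibres over $K$ form a Lagrangian torus fibration. It fills the same fraction of the volume of $X_f$ as $K$ does of the simplex. Its central fibre is monotone, and every fibre has potential*
$$W=\frac{(1+y_1+\dots+y_n)^N}{y_1\cdots y_n}-N!.$$
*More precisely, for $\alpha\in\mathbb Z_{\ge0}^N$ with $\sum\alpha_k=N$, the count of discs of type $\alpha$ is $N!/(\alpha_0!\cdots\alpha_n!)$ if $\alpha\ne\mathbf 1$, and there are no discs of type $\mathbf 1$.*

**Theorem B.** *The central fibre split-generates the small component of the Fukaya category of $X_f$, the component with eigenvalue $N^N-N!$.*

**Theorem C.** *Let $X_0=X_{f_0}$. There are Lefschetz thimbles $L_i$, $i\in\mathbb Z$, of $((\mathbb C^*)^n,W)$ and graded isomorphisms*
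$$HW^*(L_i,L_j)\cong\operatorname{Ext}^*_{X_0}(\mathcal O(i),\mathcal O(j))$$
*compatible with products.*

### Previous proofs

All three theorems are due to El Alami [EA1]. Theorem B for $n=2$ is due to Pascaleff and Tonkonog [PT].

The proof of Theorem A in [EA1] counts discs in $\mathbb P^n$ maximally tangent to the branch divisor. These need not be regular. That proof therefore computes the degree of a jet map, introduces Hamiltonian perturbations, and compares regularity in $X_f$ and $\mathbb P^n$ by an exact sequence of sheaves.

Two later approaches are more general and use more machinery. El Alami [EA2] treats cyclic covers by unfolding the tangency and breaking the discs, with a descendant Gromov–Witten invariant as correction term. Diogo, Tonkonog, Vianna and Wu [DTVW, Theorem C] obtain a torus with potential $W$ among the applications of an open quantum Lefschetz formula, proved by neck stretching.

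The proof of Theorem C in [EA1] uses homological mirror symmetry for $\mathbb P^n$ [FU], stop removal, Koszul and Serre duality, and a comparison of gradings.

### What is new

Our contribution is the proofs.

* For Theorem A, the hypersurface is chosen according to the type. Discs with $\alpha_0=0$ lie in an affine chart, where we use $x_1\cdots x_n=t^N-\epsilon$. They correspond to the ways of distributing the $N$ roots of $t^N-\epsilon$ among the $x_k$, and an explicit frame shows that they are regular and positive. One inequality excludes type $\mathbf 1$. No moduli spaces with tangency conditions and no Gromov–Witten invariants are needed.
* For Theorem C, one isotopy turns the thimbles into graphs of multiples of the gradient of a convex function. The Floer generators are then the monomials on $X_0$, and each product reduces to a constant triangle.

Describing discs by Blaschke products comes from [C, CO], and distributing roots among coordinates is familiar from conic bundles [Au, AAK]. Our separation of the roots parallels the unfolding in [EA2], but is done by changing $f$. Section 4 borrows the cutting off of small monomials and the lattice-point description of generators from Abouzaid [Ab], and twisting Hamiltonians from Hanlon [H].

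We use no result of [EA1, EA2, DTVW]. Theorems A and C rest on the standard foundations of holomorphic curve theory. Theorem B also uses Sheridan's generation criterion, as it does in [EA1].

## 2. The fibration

Let $\delta=2^{-N-1}$. Let $\mathcal B$ be the ball of forms $f$ for which the absolute values of the coefficients of $f-f_0$ sum to less than $\delta$. For $f\in\mathcal B$,
$$|f(x)-f_0(x)|\le\delta\max_k|x_k|^N.\tag{1}$$

**The tori.** Put $T_f=\{|x_0|=\dots=|x_n|\}\subset X_f$. On $T_f$ we have $|f/f_0-1|\le\delta$, so the principal root defines $s=t\,(f/f_0)^{-1/N}$, with $s^N=f_0$. The functions $x_k/s$ identify $T_f$ with the torus of $N$-tuples of unit complex numbers with product 1. Hence the winding numbers of the $x_k/t$ identify $H_1(T_f)$ with $\{\gamma\in\mathbb Z^N:\sum\gamma_k=0\}$. We write $y^\gamma=\prod y_k^{\gamma_k}$, with $y_0=1$.

Each toric fibre over $K$ is carried to the central one by a substitution $x_k\mapsto\lambda_kx_k$ with $\lambda_k>0$ and $\prod\lambda_k=1$. These substitutions fix $f_0$ and form a compact set, so they all take $f$ into $\mathcal B$ when $f$ is close to $f_0$. Thus $X_f$ with any of our fibres is biholomorphic to a pair $(X_{f'},T_{f'})$ with $f'\in\mathcal B$.

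**The Kähler form.** Normalize $\omega_{FS}$ on $\mathbb P^n$ so that lines have area 1. Choose a smooth real function $\psi$ on $X_f$ that equals $|t|^2/\sum|x_k|^2$ near $\{t=0\}$ and vanishes near the fibres over $K$. Set
$$\omega=\phi^*\omega_{FS}+\eta\,\mathrm i\partial\bar\partial\psi .$$
For $\eta=1$ this is positive along $\{t=0\}$, because $d\phi$ and $dt$ have no common kernel. Since $\phi^*\omega_{FS}\ge0$, it is positive on a fixed neighbourhood of $\{t=0\}$ for all $0<\eta\le1$. Off that neighbourhood $\phi^*\omega_{FS}>0$, so $\omega$ is Kähler for small $\eta$.

Its class is $c_1(\mathcal O(1))=c_1(X_f)$, and it equals $\phi^*\omega_{FS}$ over $K$. This gives the Lagrangian fibration and its volume.

**Index and area.** Let $\beta\in H_2(X_f,T_f)$ have type $\alpha$, and put $\ell=\beta\cdot\{t=0\}$. The argument principle gives $\partial\beta=\alpha-\ell\mathbf 1$, so $\sum\alpha_k=N\ell$.

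The form $\Omega=\phi^*\bigwedge_{k\ge1}d\log(x_k/x_0)$ has constant phase on $T_f$, so $\mu(\beta)=-2\beta\cdot\operatorname{div}\Omega$. Its divisor is $(N-1)\{t=0\}-\sum\{x_k=0\}$. Also, the $N$ basic discs of the Clifford torus each have area $1/N$. Therefore
$$\mu(\beta)=2\ell,\qquad \omega(\beta)=\omega_{FS}(\phi_*\beta)=\tfrac1N\textstyle\sum\alpha_k=\ell.\tag{2}$$
In particular $T_f$ is monotone.

## 3. The discs

Let $D$ be the closed unit disc, let $f\in\mathcal B$, and let $u:(D,\partial D)\to(X_f,T_f)$ be holomorphic with $\ell=1$. Write $u=[t:x_0:\dots:x_n]$, taking for $x_0$ a Blaschke product with divisor $u^*\{x_0=0\}$. The other coordinates are then holomorphic, and $|x_k|=1$ on $\partial D$. So each $x_k$ is a Blaschke product of degree $\alpha_k$. The $x_k$ have no common zero, since $t^N=f(x)$. The function $t$ has one simple zero.

We reparametrize so that $t(0)=0$. A disc through the point $p_f=[f(\mathbf 1)^{1/N}:1:\dots:1]$ is *normalized* if also $u(1)=p_f$ and all $x_k(1)=1$.

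**Lemma 1.** *No holomorphic disc has type $\mathbf 1$, and no line in $X_f$ meets $T_f$.*

*Proof.* On a disc of type $\mathbf 1$, each $x_k$ has a single zero $a_k$, and
$$|x_k(z)|\le|z|+|a_k|,\qquad |t(z)|^N\ge(1-\delta)|z|^N.$$
The first inequality is the triangle inequality for the pseudohyperbolic distance $|z-a|/|1-\bar az|$. The second follows from (1) on $\partial D$ and the minimum principle for $t/z$.

A line meeting $T_f$ can be written as $t=cz$, $x_k=c_k(z-a_k)$, with $|c_k|=1$ and $|c|^N\ge1-\delta$. So it satisfies the same inequalities.

Let $a$ be an $a_k$ of largest modulus. It is nonzero because the $x_k$ have no common zero. As $f_0(x(a))=0$, (1) gives
$$(1-\delta)|a|^N\le|t(a)|^N=|f(x(a))|\le\delta(2|a|)^N=\tfrac12|a|^N,$$
a contradiction. ∎

Suppose $X_f$ is smooth. By (2), a Maslov index 2 disc could only degenerate to a line meeting $T_f$, and Lemma 1 excludes this. So the moduli spaces are compact.

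The count $m_\alpha$ of discs of type $\alpha$ is defined, as usual, by a small generic perturbation of the complex structure. By the standard cobordism argument it is locally constant in $f$, and no perturbation is needed if the discs through $p_f$ are cut out transversally.

The $f\in\mathcal B$ with $X_f$ smooth form the complement of the discriminant, which is connected and dense. Hence $m_\alpha$ is independent of $f$ and, by Section 2, of the fibre. **We may therefore choose $f$ depending on $\alpha$.**

Let $\alpha\ne\mathbf 1$ be nonnegative with sum $N$. Some entry vanishes, and by symmetry we assume $\alpha_0=0$. Discs of type $\alpha$ then lie in the chart $x_0=1$. Take $f_*=f_0+\epsilon x_0^N$ with $0<\epsilon<\delta$. In this chart $X_{f_*}$ is
$$U=\{x_1\cdots x_n=t^N-\epsilon\},$$
which is smooth because $t^N-\epsilon$ has simple roots.

**Lemma 2.** *For $f_*$ there are exactly $N!/(\alpha_1!\cdots\alpha_n!)$ normalized discs of type $\alpha$. Each is cut out transversally and has sign $+1$.*

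*Proof.* The Blaschke product $B=x_1\cdots x_n$ has degree $N$, and $B+\epsilon=t^N$ vanishes to order $N$ at 0. So $(B+\epsilon)/(1+\epsilon B)$ is a Blaschke product of degree $N$ with all its zeros at 0 and value 1 at 1. It must be $z^N$. Thus
$$x_1\cdots x_n=\frac{z^N-\epsilon}{1-\epsilon z^N},\qquad t=z\left(\frac{1-\epsilon^2}{1-\epsilon z^N}\right)^{1/N}.$$
The disc is determined by which of the $N$ distinct roots of $z^N=\epsilon$ belong to which $x_k$. Conversely, every distribution of the roots that gives $\alpha_k$ of them to $x_k$ defines a normalized disc. This proves the count.

Let $v_1,\dots,v_{n-1}$ generate the rotations of $x_1,\dots,x_n$ that preserve their product. These are holomorphic vector fields on $U$ that are tangent to $T_{f_*}$ and annihilate $t$. They are complex linearly independent along $u$, because at most one $x_k$ vanishes at any point of $D$. Moreover
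$$t'(z)=(1-\epsilon^2)^{1/N}(1-\epsilon z^N)^{-1-1/N}\ne0.$$
Hence $du$ and the $v_j$ give a holomorphic isomorphism of bundle pairs
$$(TD,T\partial D)\oplus(\mathbb C,\mathbb R)^{n-1}\cong(u^*TU,\,u^*TT_{f_*}).$$
So the linearized problem is that of the standard disc $D\times\{\mathrm{pt}\}$ in $\mathbb C\times(\mathbb C^*)^{n-1}$. That disc is regular, is transverse to the point constraint, and counts $+1$ for the invariant spin structure [C].

To compare spin structures, let $v_0$ be the invariant vector field on $T_{f_*}$ that rotates $x_1,\dots,x_n$ simultaneously. Both $v_0$ and the boundary velocity $\dot u$ increase $\arg(x_1\cdots x_n)$, while the other $v_j$ preserve it. The frame $(\dot u,v_1,\dots,v_{n-1})$ is therefore linearly homotopic to the invariant frame $(v_0,v_1,\dots,v_{n-1})$. So the sign is $+1$. ∎

**Proof of Theorem A.** The variety $X_{f_*}$ may be singular outside $U$, so we pass to a nearby $f$ with $X_f$ smooth. By the implicit function theorem, each disc of Lemma 2 deforms uniquely and stays transverse and positive. We check that no other discs appear.

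Take $f_\nu\to f_*$ and normalized discs $u_\nu$ of type $\alpha$. Pass to a subsequence along which the zeros and unimodular constants of all Blaschke factors converge. A factor whose zero tends to $\partial D$ converges to a unimodular constant, locally uniformly in the open disc. So $x_1\cdots x_n$ converges there to a Blaschke product $B$, whose degree is the number of zeros that stay inside.

Now $B+\epsilon=\lim t_\nu^N$ vanishes to order at least $N$ at 0, while by Rouché's theorem it has exactly $\deg B$ zeros. Hence no zero escapes. It follows that the $x_k$ converge smoothly on $D$, and so does $t_\nu=z\,(f_\nu(x)/z^N)^{1/N}$. The limit is one of the discs of Lemma 2, as required.

Thus $m_\alpha=N!/(\alpha_0!\cdots\alpha_n!)$ for $\alpha\ne\mathbf 1$, and $m_{\mathbf 1}=0$ by Lemma 1. Since $\partial\beta=\alpha-\mathbf 1$, the potential is
$$\sum_{\alpha\ne\mathbf 1}\frac{N!}{\alpha_0!\cdots\alpha_n!}\,y^{\alpha-\mathbf 1}=\frac{(y_0+\dots+y_n)^N}{y_0\cdots y_n}-N!.\qquad∎$$

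**Proof of Theorem B.** We use two published facts.

1. A monotone torus has nonzero Floer cohomology with any local system that is a critical point of its potential [BC, §3.3].
2. The generalized eigenspace of $c_1\star$ on $QH^*(X_f)$ for $N^N-N!$ has rank one, and consequently every nonzero object of that component split-generates it [Sh, Corollary 2.19 and Proposition 7.11].

The trivial local system $y=(1,\dots,1)$ is a critical point of $W$ with value $N^N-N!$. ∎

## 4. The thimbles

### 4.1 Conventions

Let $V=\{\xi\in\mathbb R^N:\sum\xi_k=0\}$ and $M=\{m\in V:\text{all }m_k-m_l\in\mathbb Z\}$. For $\xi,\theta\in V$ put $z_k=e^{\xi_k+\mathrm i\theta_k}$ and $y_k=z_k/z_0$. This identifies $(\mathbb C^*)^n$ with
$$Y=V\times V/2\pi M\cong T^*T^n,$$
which we give the flat Kähler form $\sum d\xi_k\wedge d\theta_k$. In these coordinates
$$F:=W+N!=w^N,\qquad w=z_0+\dots+z_n.$$
The only critical point of $F$ over $\mathbb C^*$ is $\xi=\theta=0$. It is nondegenerate, with value $N^N$.

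The sets $Q_r=\{\min\xi_k\ge-r\}\subset Y$ are compact. Outside $Q_1$,
$$|dw|\ge\tfrac1{\sqrt2}\big(\max|z_k|-\min|z_k|\big)\ge\tfrac14\max|z_k|\ge\tfrac14.\tag{3}$$
So parallel transport cannot escape to infinity.

Fix a large $R$ and a smooth function $\kappa$ with $\kappa(N^N)=0$ and $\kappa=1$ on $[R-1,\infty)$. For $c\in\mathbb R$, let $L_c$ be the thimble over the spiral $s\mapsto se^{-2\pi\mathrm ic\kappa(s)}$, $s\ge N^N$, graded continuously in $c$. For integer $c$ these are the thimbles of [EA1]. As in [EA1, §5.1], with the stop over $-R$, morphisms are defined by pushing the first thimble counterclockwise:
$$HW^*(L_i,L_j)=HF^*(L_{i-\epsilon_0},L_{j-\epsilon_1}),\qquad \tfrac12>\epsilon_0>\epsilon_1\ge0.$$
The product counts triangles, using $\epsilon_0>\epsilon_1>\epsilon_2$. Gradings and signs are as in [Se].

All our Lagrangians are contractible. So there is no bubbling, and the area of a polygon is determined by its corners. We use compatible almost complex structures $J$ that are bounded with all derivatives in the flat metric, and two standard facts.

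**Monotonicity** [Si]. Let a compact set $C$ contain the corners of a polygon. Suppose that any part of its boundary outside $C$ lies on Lagrangians of bounded geometry that are a positive distance apart there. Then its area bounds how far it reaches from $C$.

**Invariance** (compare [Ab, §2]). Let $F':Y\to\mathbb C$ be $J$-holomorphic. Consider Lagrangians on which $F'$ is proper, and which lie over distinct radial rays where $|F'|\ge R'$. In a smooth family of such Lagrangians, the Floer groups form a local system compatible with products.

We recall why this holds. Perturb $J$ only in a compact subset of $\{|F'|<R'\}$. The projection of a polygon has degree zero over the unbounded sectors between the rays, so it omits them. By the open mapping theorem it stays in $|F'|\le R'$. Its boundary is thus confined to a compact set, and monotonicity confines the rest. By the same argument, cutting off a short isotopy far out affects no polygon. So the claim reduces to invariance under compactly supported Hamiltonian isotopies. This also shows that truncating the thimbles at $|F|=R$, as in [EA1], changes nothing.

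### 4.2 From thimbles to graphs

We need a smoothing of $\max_k(-\xi_k)$.

**Lemma 3.** *There is a smooth function $g$ on $V$ with $\nabla g=\frac1N\mathbf 1-q(\xi)$, where $q_k\ge0$, $\sum q_k=1$, and $q$ has bounded derivatives of all orders, such that:*

*(a) $q_k(\xi)>0$ only if $\xi_k<\min_l\xi_l+1$;*

*(b) each $q^*$ with positive entries and sum 1 equals $q(\xi)$ for exactly one $\xi$, and the Hessian of $g$ is positive definite there.*

*Proof.* Choose a smooth $\varphi$ with $\varphi=0$ on $(-\infty,-1]$, $\varphi''>0$ on $(-1,\infty)$, and $\varphi(0)=1$. Define $g$ by
$$\sum\varphi(s_k)=1,\qquad s_k=-\xi_k-g(\xi).$$
Then $s_k\le0$, and convexity gives $\sum\varphi'(s_k)\ge\sum\varphi(s_k)=1$. Implicit differentiation gives the derivative bounds and
$$q_k=\frac{\varphi'(s_k)}{\sum\varphi'(s_l)},\qquad d^2g(v,v)=\frac{\sum\varphi''(s_k)\,(v_k+dg(v))^2}{\sum\varphi'(s_l)}.$$
If $q_k>0$ then $s_k>-1$, so $\xi_k-\xi_l=s_l-s_k<1$ for all $l$. This is (a).

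The Hessian is nonnegative, and it is positive definite on $V$ wherever all $q_k>0$. Since $g\ge-\min\xi_k$, the convex function $g+\langle q^*,\cdot\rangle$ tends to infinity on $V$. Its gradient is $q^*-q$. So it has a nondegenerate minimum and no other critical point, which is (b). ∎

Define a Hamiltonian flow and a family of graphs by
$$\rho_c(\xi,\theta)=(\xi,\theta-2\pi c\nabla g(\xi)),\qquad\Gamma_c=\rho_c(\{\theta=0\}).$$

**Lemma 4.** *For any finite set of indices, the groups $HW^*(L_i,L_j)$ and their products can be computed with $\Gamma_c$ in place of $L_c$.*

*Proof.* Choose a smooth $\chi:\mathbb R\to[0,1]$ with $\chi=0$ on $(-\infty,-1]$ and $\chi=1$ on $[0,\infty)$. For large $r$ put
$$w_r=\sum\chi(\xi_k+r)\,z_k,\qquad F_r=w_r^N.$$
Deck transformations multiply $w_r$ by $N$th roots of unity, so $F_r$ is defined on $Y$.

*Replacing $F$ by $F_r$ changes nothing.* We have $w_r=w$ on $Q_r$, and $w_r-w$ is $O(e^{-r})$ with all derivatives. By (3), outside $Q_1$ the form $dw_r/|dw|$ has bounded derivatives and is uniformly close to a unit complex-linear form. So $F_r$ is a symplectic Lefschetz fibration over $\mathbb C^*$, with the same critical point and complete parallel transport.

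Outside $Q_1$, define $J_r$ on $\ker dw_r$ by polar decomposition of the symplectic form in the flat metric. On the symplectic complement, pull back the complex structure of $\mathbb C$. This gives the standard structure on $Q_r\setminus Q_1$, and we extend it by the standard one. Then $F_r$ is $J_r$-holomorphic, and the bounds on $J_r$ are uniform in $r$.

For $r$ large, $Q_r$ contains the parts over $|F|\le R$ of all the thimbles in question, so these parts agree for $F$ and $F_r$. By §4.1, the polygons for both structures lie in a compact set independent of $r$. Hence they coincide for large $r$. From now on $L_c$ denotes the thimble of $F_r$.

*The flow $\rho_c$ rotates $F_r$ at infinity.* It multiplies $z_k$ by $e^{-2\pi\mathrm ic(1/N-q_k)}$. Outside $Q_{r+2}$, Lemma 3(a) shows that $\chi(\xi_k+r)=0$ whenever $q_k>0$. Hence
$$F_r\circ\rho_c=e^{-2\pi\mathrm ic}F_r\quad\text{outside }Q_{r+2}.\tag{4}$$

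On the Lagrangian $\Gamma_0$, the function $F_r$ is real, positive and proper, and its only critical point is $\xi=0$. A Lagrangian lying over a path is preserved by parallel transport along that path, so $L_0=\Gamma_0$. Therefore
$$\rho_{\tau c}\big(L_{(1-\tau)c}\big),\qquad0\le\tau\le1,$$
is an isotopy from $L_c$ to $\Gamma_c$, smooth in $(c,\tau)$. By (4), $F_r$ is proper on each of these Lagrangians, and near infinity they all lie over the ray $e^{-2\pi\mathrm ic}\mathbb R_{>0}$. Invariance completes the proof. ∎

### 4.3 Proof of Theorem C

**The algebraic side.** The homogeneous coordinate ring of $X_0$ is $\bigoplus_{b=0}^nt^b\,\mathbb C[x]$. So the usual Čech computation on $\mathbb P^n$ gives a basis of $H^*(X_0,\mathcal O(d))$. It consists of those Laurent monomials
$$t^bx^a,\qquad a\in\mathbb Z^N,\quad0\le b\le n,\quad b+\textstyle\sum a_k=d,\tag{5}$$
for which all $a_k\ge0$ (in cohomological degree 0) or all $a_k<0$ (in degree $n$). Basis elements multiply as monomials, subject to $t^N=f_0$. The product is zero if the result is not a basis element of the required cohomological degree.

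Give $t^bx^a$ the weight $m=\frac1N(\sum a_k)\mathbf 1-a$. Weights add under multiplication and respect the relation $t^N=f_0$. Since $M\cong\mathbb Z^N/\mathbb Z\mathbf 1$, for each $d$ the weight is a bijection from the set of all monomials (5) to $M$.

**Generators.** The lifts of $\Gamma_c$ to the universal cover $V\times V$ are
$$\Gamma_{c,m}=\{\theta=2\pi(m-c\nabla g(\xi))\},\qquad m\in M.$$
For $HW^*(L_i,L_j)$ we need $\Gamma_c\cap\Gamma_{c'}$ with $c'-c=d+\epsilon$, where $d=j-i$ and $0<\epsilon<\frac12$.

Let $m$ be the weight of a monomial (5). The lifts $\Gamma_{c,0}$ and $\Gamma_{c',m}$ meet where $(d+\epsilon)\nabla g=m$, that is, where
$$(d+\epsilon)\,q_k(\xi)=a_k+\frac{b+\epsilon}N\qquad(k=0,\dots,n).$$
The right-hand sides sum to $d+\epsilon$, and they are nonzero because $0<(b+\epsilon)/N<1$. By Lemma 3, a solution exists exactly when they all have the same sign, and it is then unique and transverse. This condition says that all $a_k\ge0$ or all $a_k<0$.

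At an intersection, the tangent planes are the graphs of $-2\pi cH$ and $-2\pi c'H$, with $H$ positive definite. Such data form two contractible families, according as $c<c'$ or $c>c'$. The first contains the small counterclockwise push-off, whose single generator is the unit, so it has degree 0. The second has degree $n$, by exchanging the two Lagrangians.

Each Floer complex thus lies in a single degree and has zero differential. Its generators match the basis of $H^*(X_0,\mathcal O(d))$, with the same degrees. We trivialize the orientation lines by one choice for each of the two families. The resulting bases are preserved as the push-offs vary.

**Products.** A triangle with inputs of weights $m$ and $m'$ lifts to a triangle on the graphs $\Gamma_{c_\nu,m_\nu}$, $\nu=0,1,2$, where $(m_0,m_1,m_2)=(0,m,m+m')$. So the product vanishes unless there is a generator of weight $m+m'$ in the required degree. Suppose there is one. We must show that its coefficient is 1.

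Translate the three graphs to $\Gamma_{c_\nu,sm_\nu}$, defined by the same formula, and let $s$ decrease from 1 to 0. The value of $q$ at each corner moves linearly to $\frac1N\mathbf 1$, so it stays in a compact subset of the open simplex. By Lemma 3(b), each pair of graphs meets transversally in exactly one point throughout. Every strip therefore has zero area, and no strip can break off.

Outside a compact set, some $q_k$ vanishes by Lemma 3(a), so the graphs are uniformly separated there. They have bounded geometry, so monotonicity confines the triangles. The signed count is therefore independent of $s$.

At $s=0$ the three corners coincide. Every triangle then has zero area and is constant. The constant triangle is regular: its index is zero, and an element of the kernel of its linearization has zero energy by Stokes' theorem, hence vanishes. So the coefficient is $\pm1$.

By continuity, this sign depends only on the order of $c_0,c_1,c_2$. Exactly one order occurs for each of the input degrees $(0,0)$, $(0,n)$ and $(n,0)$. Call the signs $\sigma,\sigma',\sigma''$. Negating all generators of degree 0 if necessary, we may assume $\sigma=1$. Let $1$ be the generator labelled by the constant monomial, and let $e$ be a generator of degree $n$. Associativity for the triples $(1,1,e)$ and $(e,1,1)$ gives $\sigma'^2=\sigma'$ and $\sigma''^2=\sigma''$. So all signs are $+1$, and the products agree with those on $X_0$.

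With Lemma 4, this proves the theorem for indices in any finite range $[-I,I]$. All the identifications are defined over $\mathbb Z$ and respect the splitting of Floer groups by lifts, whose nonzero summands are copies of $\mathbb Z$. For a given pair $(i,j)$, the isomorphisms obtained for different $I$ thus differ only by signs on finitely many generators. A diagonal subsequence as $I\to\infty$ gives isomorphisms for all $i,j$ at once, compatible with all products. ∎

## References

[Ab] M. Abouzaid, *Homogeneous coordinate rings and mirror symmetry for toric varieties*, Geom. Topol. 10 (2006).

[AAK] M. Abouzaid, D. Auroux, L. Katzarkov, *Lagrangian fibrations on blowups of toric varieties and mirror symmetry for hypersurfaces*, Publ. Math. IHÉS 123 (2016).

[Au] D. Auroux, *Mirror symmetry and T-duality in the complement of an anticanonical divisor*, J. Gökova Geom. Topol. 1 (2007).

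[BC] P. Biran, O. Cornea, *Lagrangian topology and enumerative geometry*, Geom. Topol. 16 (2012).

[C] C.-H. Cho, *Holomorphic discs, spin structures, and Floer cohomology of the Clifford torus*, Int. Math. Res. Not. (2004).

[CO] C.-H. Cho, Y.-G. Oh, *Floer cohomology and disc instantons of Lagrangian torus fibers in Fano toric manifolds*, Asian J. Math. 10 (2006).

[DTVW] L. Diogo, D. Tonkonog, R. Vianna, W. Wu, *An open-string quantum Lefschetz formula: monotone case*, arXiv:2612.15246.

[EA1] M. El Alami, *SYZ for index 1 Fano hypersurfaces in projective space*, arXiv:2110.10728.

[EA2] M. El Alami, *An open GW-formula for Lagrangians in Fano varieties*, arXiv:2305.02102.

[FU] M. Futaki, K. Ueda, *Tropical coamoeba and torus-equivariant homological mirror symmetry for the projective space*, Comm. Math. Phys. 332 (2014).

[H] A. Hanlon, *Monodromy of monomially admissible Fukaya–Seidel categories mirror to toric varieties*, Adv. Math. 350 (2019).

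[PT] J. Pascaleff, D. Tonkonog, *The wall-crossing formula and Lagrangian mutations*, Adv. Math. 361 (2020).

[Se] P. Seidel, *Fukaya categories and Picard–Lefschetz theory*, European Mathematical Society, 2008.

[Sh] N. Sheridan, *On the Fukaya category of a Fano hypersurface in projective space*, Publ. Math. IHÉS 124 (2016).

[Si] J.-C. Sikorav, *Some properties of holomorphic curves in almost complex manifolds*, in *Holomorphic curves in symplectic geometry*, Birkhäuser, 1994.
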